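\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint,indentfirst}

\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proofoftheorem}[1]
 {\par\medskip\noindent{\bf Proof of Theorem #1. }}{\hfill$\Box$\par\medskip}

\begin{document}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}

\title{Level sets, Gronwall's lemma and uniqueness of Euler flows
\footnotetext{\textbf{Mathematics Subject Classification.} 76B03, 35Q31, 42B35.}
\footnotetext{\textbf{Keywords.} Euler equations, uniqueness, bounded mean
oscillation, energy method.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper gives a short proof of the theorem of Mucha and Rusin on uniqueness
for the Euler system in a bounded $n$-dimensional domain, in the class
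$\nabla u\in L_1(0,T;BMO(\Omega))$, $u\in L_\infty(0,T;L_{2+\sigma}(\Omega))$.
The argument starts from the definition of $BMO$, and its tools are Lebesgue's
density theorem, H\"older's inequality and the linear Gronwall lemma. Measuring
level sets by kinetic energy instead of volume, we also show that the
$L_{2+\sigma}$ assumption can be dropped.
\end{abstract}

\section{Introduction}

This note concerns the uniqueness of flows of an ideal incompressible fluid in a
bounded domain $\Omega\subset\mathbb R^n$. The energy method rests on the
inequality
\begin{equation}\label{energy}
\frac{d}{dt}\int_\Omega|w|^2\,dx\le 2\int_\Omega|\nabla u_2|\,|w|^2\,dx
\end{equation}
for the difference $w=u_1-u_2$ of two solutions. In the classical case
$\nabla u_2\in L_1(0,T;L_\infty(\Omega))$, Gronwall's lemma gives $w=0$ at once.
The main theorem of Mucha and Rusin \cite{MR} allows $BMO$ in place of
$L_\infty$, with no loss in the time variable. They obtain it from a logarithmic
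inequality, based on the duality of $BMO$ with the Hardy space, on Riesz
transforms and on Zygmund's $L\ln L$ estimate. They then truncate $|w|^2$ and
compare the energy with the solution of an equation of Osgood type.

Our aim is to show that the classical linear argument is enough, if one truncates
the gradient. Let $h$ be the size of the gradient in $BMO$. The part of the
gradient below the height $kh$ costs a factor $\exp(2k\int h\,dt)$ in Gronwall's
lemma, while the part above it is geometrically small in $k$. On a short time
interval the second effect wins.

The smallness is the content of the first statement.

\begin{theorem}\label{tail}
Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. There is
$K=K(\Omega)$ with the following property. If $G\in BMO(\Omega)$ is scalar or
matrix valued, $h>0$ and
\begin{equation}\label{h}
h\ge K\Big(\|G\|_{BMO(\Omega)}+\fint_\Omega|G|\,dx\Big),
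\end{equation}
then for $1\le p<\infty$ and $k=0,1,2,\dots$
\begin{equation}\label{tail-est}
\big\|(|G|-kh)_+\big\|_{L_p(\Omega)}\le C(p,\Omega)\,2^{-k/p}\,h .
\end{equation}
\end{theorem}

Theorem \ref{tail} is a form of the John--Nirenberg inequality \cite{JN}, and is
not new. We prove it in full, directly in $\Omega$, by looking at balls which a
level set fills about halfway. This idea is due to Bennett, DeVore and Sharpley
\cite{BDS}; see Aalto \cite{Aa} for doubling spaces.

We apply (\ref{tail-est}) to the Euler system
\begin{equation}\label{Euler}
\begin{aligned}
u_t+u\cdot\nabla u+\nabla\pi=0,\quad \div u&=0 &&\text{in }\Omega\times(0,T),\\
\vec n\cdot u&=0 &&\text{on }\partial\Omega\times(0,T),\\
u|_{t=0}&=u_0 &&\text{in }\Omega,
\end{aligned}
\end{equation}
with velocity $u$, pressure $\pi$ and outer normal $\vec n$. Let $\mathcal V$ be
the set of divergence-free fields in $C_0^\infty(\Omega)$ and $H$ its closure in
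$L_2(\Omega)$. Thus $H$ consists of the divergence-free $L_2$ fields with zero
normal trace \cite[Ch.~I, Theorem 1.4]{Te}. A solution with datum $u_0\in H$ is a
field $u\in L_\infty(0,T;H)$ such that
\begin{equation}\label{weak}
\int_\Omega(u(t)-u_0)\cdot\varphi\,dx
=\int_0^t\!\!\int_\Omega u\otimes u:\nabla\varphi\,dx\,ds
\end{equation}
for every $\varphi\in\mathcal V$ and almost every $t$. Nothing is assumed about
the pressure.

The main theorem, \cite[Theorem 1.2]{MR}, reads as follows.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary and let
$\sigma>0$. Two solutions $u_1,u_2$ of (\ref{Euler}) with the same datum coincide
if
\begin{equation}\label{class}
\nabla u_i\in L_1(0,T;BMO(\Omega)),\qquad
u_i\in L_\infty(0,T;L_{2+\sigma}(\Omega)),\qquad i=1,2.
\end{equation}
\end{theorem}

Two simplifications of the original argument are known to us. De Rosa, Inversi
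and Stefani \cite{DIS} derive the logarithmic inequality from Young's inequality
in Orlicz spaces. They obtain weak--strong uniqueness in $\mathbb R^n$ for an
exponentially integrable symmetric gradient, a class which is reached from $BMO$
through \cite{JN}. A shorter route is the method of Yudovich \cite{Y1,Y2}, used
with $BMO$ gradients in \cite{AB,BDT} and easily adapted to (\ref{class}). It
needs the bound $\|\nabla u\|_{L_p}=O(p)$, which for domains is derived in
\cite{AB} from \cite{JN}, the maximal theorem and Jones' extension theorem
\cite{Jo}. One then interpolates with an exponent tending to infinity and
integrates a non-Lipschitz differential inequality.

From Yudovich, as in \cite{MR}, we keep the device of sending a parameter to
infinity on short time intervals. The proof below needs no duality, singular
integrals, Orlicz spaces, extension operator or logarithmic inequality. It uses
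one fixed H\"older exponent, and its differential inequality is linear.

The exponent $2+\sigma$ enters that proof in one line only, and this leads to our
last result.

\begin{theorem}\label{nosigma}
Theorem \ref{main} remains true without the second condition in (\ref{class}).
That is, finite energy solutions with $\nabla u\in L_1(0,T;BMO(\Omega))$ are
unique.
\end{theorem}

Both \cite{MR} and \cite{DIS} assume $\sigma>0$, and we have not met Theorem
\ref{nosigma} in the literature on bounded domains. In the absence of a boundary,
results without this assumption are available by other methods: see
\cite[Ch.~7]{BCD} for $\mathbb R^n$, and Armegioiu \cite{Ar} for uniqueness among
all admissible solutions on the torus. The proof of Theorem \ref{main} does not
depend on Theorem \ref{nosigma}. The inviscid limit, also studied in \cite{MR},
is not considered here.

Throughout, $|\cdot|$ is the Euclidean norm of a vector or matrix, or the measure
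of a set. We write $d=\operatorname{diam}\Omega$,
$\Omega_r(x)=\Omega\cap B(x,r)$ and $\{G\}_A=\fint_AG\,dx$. As in \cite{MR},
$BMO(\Omega)$ carries only the seminorm
$$
\|G\|_{BMO(\Omega)}=\sup_{x\in\Omega,\ r>0}\ \fint_{\Omega_r(x)}
\big|G-\{G\}_{\Omega_r(x)}\big|\,dy
$$
(centres outside $\Omega$ will not be needed). The interior cone property gives
$|\Omega_r(x)|\ge cr^n$ for $x\in\Omega$ and $r\le d$. Hence, for some
$\gamma=\gamma(\Omega)\ge1$,
\begin{equation}\label{doubling}
|\Omega_{2r}(x)|\le\gamma|\Omega_r(x)|\qquad\text{for all }x\in\Omega,\ r>0.
\end{equation}
Positive constants $c,C$ never depend on $t$ or on the indices $i,j,k$.

\section{Proofs of theorems}

We first show that raising the level by $h$ halves the level set.

\begin{proofoftheorem}{\ref{tail}}
Take $K=16\gamma$ and put $f=\|G\|_{BMO(\Omega)}$,
$A_j=\{x\in\Omega:|G(x)|>jh\}$. By Chebyshev's inequality,
$|A_1|\le\frac12|\Omega|$.

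Fix $j\ge1$ and a density point $x$ of $A_j$ in $\Omega$. Let $r=r(x)$ be the
largest of the radii $d,\,d/2,\,d/4,\dots$ for which $A_j$ fills more than half
of $\Omega_r(x)$. Since $\Omega_d(x)=\Omega$, we have $r\le d/2$. By the choice
of $r$ and (\ref{doubling}), the sets $S=A_j\cap\Omega_r(x)$ and
$D=\Omega_{2r}(x)$ satisfy
\begin{equation}\label{half}
|D\setminus A_j|\ge\tfrac12|D|,\qquad |D|\le2\gamma|S|.
\end{equation}
If $y\in D\cap A_{j+1}$ and $z\in D\setminus A_j$, then $|G(y)-G(z)|\ge h$.
Therefore
$$
h\,|D\cap A_{j+1}|\cdot\tfrac12|D|
\le\int_D\!\int_D|G(y)-G(z)|\,dy\,dz\le2f|D|^2,
$$
and so
\begin{equation}\label{local}
|D\cap A_{j+1}|\le\frac{8\gamma f}{h}\,|S|\le\tfrac12|S|.
\end{equation}

Now go through the radii in decreasing order. At each step keep a maximal
(necessarily finite) family of balls $B(x,r(x))$ of that radius, disjoint from
each other and from those kept before. Any other ball meets a kept ball of at
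least its own radius, so its centre lies in the double of that ball. Thus the
sets $D$ of the kept balls cover almost all of $A_j\supset A_{j+1}$, while their
sets $S$ are disjoint subsets of $A_j$. Summing (\ref{local}) gives
$|A_{j+1}|\le\frac12|A_j|$.

Hence $|A_j|\le2^{-j}|\Omega|$ for all $j\ge0$. We get (\ref{tail-est}) by taking
$L_p$ norms in
\begin{equation}\label{layers}
(|G|-kh)_+\le h\sum_{j\ge k}\mathbf 1_{A_j}.
\end{equation}
\end{proofoftheorem}

With this estimate, uniqueness follows as in the Lipschitz case.

\begin{proofoftheorem}{\ref{main}}
Put $U=(u_1,u_2)$ and $w=u_1-u_2$. Fix $\psi\in C_0^\infty(\Omega)$ with
$\int\psi\,dx=1$. The identity
$$
\{\nabla U\}_\Omega=\int_\Omega\psi\,\big(\{\nabla U\}_\Omega-\nabla U\big)\,dx
-\int_\Omega U\otimes\nabla\psi\,dx
$$
shows that
$\{|\nabla U|\}_\Omega\le C(\|\nabla U\|_{BMO(\Omega)}+\|U\|_{L_2(\Omega)})$.
So for a large constant $C_0$ the function
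$$
h(t)=C_0\big(1+\|\nabla U(t)\|_{BMO(\Omega)}\big),\qquad h\in L_1(0,T),
$$
satisfies (\ref{h}) with $G=\nabla U(t)$ for almost every $t$. In particular
$U(t)\in W^1_2(\Omega)$.

Let $R_k=(|\nabla U|-kh)_+$ and $\frac1p=\frac12-\frac1{2+\sigma}$. By H\"older's
inequality, (\ref{class}) and Theorem \ref{tail},
\begin{equation}\label{key}
\|R_kU\|_{L_2(\Omega)}\le C\,\theta^k\,h(t),\qquad k=0,1,2,\dots,
\end{equation}
with $\theta=2^{-1/p}<1$.

The case $k=0$ justifies (\ref{energy}). Indeed, it gives
$u_i\cdot\nabla u_i\in L_1(0,T;L_2(\Omega))$. So (\ref{weak}) says that
$u_i(t)=u_0-\int_0^tP(u_i\cdot\nabla u_i)\,ds$, where $P$ is the orthogonal
projection onto $H$. Hence $E(t)=\|w(t)\|^2_{L_2(\Omega)}$ is absolutely
continuous, $E(0)=0$, and
$$
\dot E=-\int_\Omega u_1\cdot\nabla|w|^2\,dx
-2\int_\Omega(w\cdot\nabla u_2)\cdot w\,dx.
$$
By (\ref{key}) with $k=0$, $\nabla|w|^2$ is a gradient in $L_2(\Omega)$. It is
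orthogonal to $\mathcal V$, hence to $H$, and the first integral vanishes.

In the second integral we use $|\nabla u_2|\le kh+R_k$, $|w|\le\sqrt2\,|U|$, the
Schwarz inequality and (\ref{key}). Since $E$ is bounded, we find
\begin{equation}\label{linear}
\dot E\le2kh\,E+C\,\theta^kh\qquad\text{for every }k.
\end{equation}
Divide $[0,T]$ into finitely many intervals $[a,b]$, each so short that
$q=\theta\exp\big(2\int_a^bh\,dt\big)<1$. If $E(a)=0$, Gronwall's lemma gives
$$
E(t)\le C\,\|h\|_{L_1(0,T)}\,q^k\qquad\text{for }t\in[a,b].
$$
Letting $k\to\infty$, we get $E=0$ on $[a,b]$. Taking the intervals in turn, we
conclude that $u_1=u_2$.
\end{proofoftheorem}

\begin{remark}
Although we did not need it, the logarithmic inequality of \cite{MR} follows too.
For $0\ne g\in L_\infty(\Omega)$, estimate (\ref{tail-est}) with $p=1$ gives
$\int_\Omega|G||g|\,dx\le kh\|g\|_{L_1}+C2^{-k}h\|g\|_{L_\infty}$. The least
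$k\ge0$ with $2^k\|g\|_{L_1}\ge|\Omega|\,\|g\|_{L_\infty}$ yields
$$
\int_\Omega|G||g|\,dx\le C\big(\|G\|_{BMO(\Omega)}+\{|G|\}_\Omega\big)
\|g\|_{L_1}\Big[1+\ln\frac{|\Omega|\,\|g\|_{L_\infty}}{\|g\|_{L_1}}\Big].
$$
The mean value is absent from the statement in the arXiv version of \cite{MR},
but $G\equiv1$ shows that it is needed.
\end{remark}

It remains to obtain (\ref{key}) when only the energy is bounded. (For $k=0$ and
in $\mathbb R^n$, compare the bilinear estimates of Kozono and Taniuchi
\cite{KT}.) The point is that on the sets $D$ above, $U$ is close to a steep
affine map, so its energy cannot concentrate there. We use the standard
Poincar\'e inequality in a smooth bounded domain: there is $\kappa\ge1$ such that
\begin{equation}\label{poincare}
\fint_{\Omega_s(y)}\big|V-\{V\}_{\Omega_s(y)}\big|\,dx
\le Cs\fint_{\Omega_{\kappa s}(y)}|\nabla V|\,dx
\end{equation}
for all $V\in W^1_1(\Omega)$, $y\in\Omega$ and $s>0$. For small $s$ it follows by
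flattening the boundary, and for the remaining $s$ from the inequality in
$\Omega$ itself.

\begin{proofoftheorem}{\ref{nosigma}}
The exponent $2+\sigma$ was used only for (\ref{key}). We prove (\ref{key}) with
$\theta=2^{-1/2}$, after enlarging $C_0$. Fix $t$ and let $G=\nabla U(t)$. For
$j\ge1$ take $f$, $A_j$, $x$, $r$, $S$, $D$ as in the proof of Theorem
\ref{tail}, and note that $f\le h/C_0$. Put $\mu(A)=\int_A|U|^2\,dx$. We claim
that, for large $C_0$,
\begin{equation}\label{flat}
|U|^2\le C\,\frac{\mu(S)}{|S|}\qquad\text{a.e. in }D.
\end{equation}
Here and in the proof of the claim, $c$ and $C$ depend on $\Omega$ only.

Let $L=\{G\}_D$ and $V(y)=U(y)-Ly$. We estimate $V$ by Campanato's telescoping
argument \cite{Ca}. For a Lebesgue point $y\in D$ of $V$ and $i\ge0$, put
$s_i=2^{2-i}r$, $D_i=\Omega_{s_i}(y)$ and $D_i^*=\Omega_{\kappa s_i}(y)$. By
(\ref{doubling}), neighbours in the chain $D,D_0^*,D_1^*,\dots$ are nested sets
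of comparable measure, so the means of $G$ over them differ by at most $Cf$.
Hence $\{|G-L|\}_{D_i^*}\le C(i+1)f$, and (\ref{poincare}) gives
$$
\fint_{D_i}\big|V-\{V\}_{D_i}\big|\,dx\le C(i+1)2^{-i}fr .
$$
Neighbours in the chain $D,D_0,D_1,\dots$ are also nested and of comparable
measure. Summing the differences of the means of $V$ along it, we get
$|V(y)-\{V\}_D|\le Cfr$. In other words, the affine map $\ell(y)=Ly+\{V\}_D$
satisfies
\begin{equation}\label{affine}
|U-\ell|\le Cfr\qquad\text{a.e. in }D.
\end{equation}

This map is steep. Since $|G|>h$ on $S$, (\ref{half}) gives
$$
|L|\ge\{|G|\}_S-\{|G-L|\}_S\ge h-2\gamma f\ge h/2\ge C_0f/2 .
$$
Some component $\ell_*$ of $\ell$ has $|\nabla\ell_*|\ge|L|/\sqrt{2n}$. The slab
$\{|\ell_*|\le\tau r|\nabla\ell_*|\}$ has width $2\tau r$, so it meets $B(x,r)$
in a set of measure at most $C\tau r^n$, whereas $|S|\ge cr^n$. Choosing
$\tau=\tau(\Omega)$ small, we see that $|\ell|\ge c|L|r$ on at least half of $S$.
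For large $C_0$, (\ref{affine}) then gives $|U|\ge\frac c2|L|r$ a.e. on that
half. Consequently
$$
|L|r\le Cm,\qquad\text{where } m=\big(\mu(S)/|S|\big)^{1/2}.
$$
By (\ref{affine}), the essential oscillation of $U$ in $D$ is at most
$C|L|r\le Cm$. Also $|U|\le m$ on a subset of $S$ of positive measure. This
proves (\ref{flat}).

Combining (\ref{flat}) with (\ref{local}), we obtain
$$
\mu(D\cap A_{j+1})\le C\,\frac fh\,\mu(S)\le\tfrac12\,\mu(S)
$$
for large $C_0$. Summation over the same kept balls as before yields
$\mu(A_{j+1})\le\frac12\mu(A_j)$ for $j\ge1$. Hence
$\mu(A_j)\le2^{1-j}\|U\|^2_{L_2(\Omega)}$ for all $j\ge0$, and (\ref{layers})
gives
$$
\|R_kU\|_{L_2(\Omega)}\le h\sum_{j\ge k}\mu(A_j)^{1/2}
\le C\,2^{-k/2}\,h\,\|U\|_{L_2(\Omega)} .
$$
This is (\ref{key}), and the rest of the proof of Theorem \ref{main} applies
unchanged.
\end{proofoftheorem}

{\footnotesize
\begin{thebibliography}{99}

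\bibitem{Aa} Aalto D., \textit{Weak $L^\infty$ and $BMO$ in metric spaces}.
arXiv:0910.1207.

\bibitem{Ar} Armegioiu V., \textit{A converse to the relative energy inequality
for incompressible Euler flows}. arXiv:2612.45491.

\bibitem{AB} Azzam J., Bedrossian J., \textit{Bounded mean oscillation and the
uniqueness of active scalar equations}. Trans. Amer. Math. Soc. {\bf 367} (2015),
3095--3118; arXiv:1108.2735.

\bibitem{BCD} Bahouri H., Chemin J.-Y., Danchin R., \textit{Fourier analysis and
nonlinear partial differential equations}. Grundlehren Math. Wiss. 343, Springer,
2011.

\bibitem{BDT} Bardos C., Di Plinio F., Temam R., \textit{The Euler equations in
planar nonsmooth convex domains}. J. Math. Anal. Appl. {\bf 407} (2013), 69--89;
arXiv:1212.0036.

\bibitem{BDS} Bennett C., DeVore R.A., Sharpley R., \textit{Weak-$L^\infty$ and
$BMO$}. Ann. of Math. {\bf 113} (1981), 601--611.

\bibitem{Ca} Campanato S., \textit{Propriet\`a di una famiglia di spazi
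funzionali}. Ann. Scuola Norm. Sup. Pisa {\bf 18} (1964), 137--160.

\bibitem{DIS} De Rosa L., Inversi M., Stefani G., \textit{Weak-strong uniqueness
and vanishing viscosity for incompressible Euler equations in exponential
spaces}. J. Differential Equations {\bf 366} (2023), 833--861; arXiv:2204.12779.

\bibitem{JN} John F., Nirenberg L., \textit{On functions of bounded mean
oscillation}. Comm. Pure Appl. Math. {\bf 14} (1961), 415--426.

\bibitem{Jo} Jones P.W., \textit{Extension theorems for $BMO$}. Indiana Univ.
Math. J. {\bf 29} (1980), 41--66.

\bibitem{KT} Kozono H., Taniuchi Y., \textit{Bilinear estimates in $BMO$ and the
Navier--Stokes equations}. Math. Z. {\bf 235} (2000), 173--194.

\bibitem{MR} Mucha P.B., Rusin W.M., \textit{Zygmund spaces, inviscid limit and
uniqueness of Euler flows}. Comm. Math. Phys. {\bf 280} (2008), 831--841;
arXiv:math/0703881.

\bibitem{Te} Temam R., \textit{Navier--Stokes equations. Theory and numerical
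analysis}. North-Holland, Amsterdam, 1977.

\bibitem{Y1} Yudovich V.I., \textit{Nonstationary flow of an ideal incompressible
liquid}. Zh. Vychisl. Mat. Mat. Fiz. {\bf 3} (1963), 1032--1066.

\bibitem{Y2} Yudovich V.I., \textit{Uniqueness theorem for the basic
nonstationary problem in the dynamics of an ideal incompressible fluid}. Math.
Res. Lett. {\bf 2} (1995), 27--38.

\end{thebibliography}
}

\end{document}
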